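# A short proof of the paraboloid criterion for $C^{1,\alpha}$ rectifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Nin and Idu proved that a Borel set of finite $\mathcal H^k$ measure is $C^{1,\alpha}$ rectifiable if, at almost every point, it has small upper density outside a paraboloid. We prove this directly from Vitali's covering lemma and Whitney's extension theorem. The proof does not pass through ordinary rectifiability and uses no density theorem. It applies to arbitrary sets, allows Hausdorff content in place of measure, and improves the constant. We also deduce their second criterion, in which the planes may vary with the scale.

## 1. Introduction

Fix integers $1\le k<n$ and an exponent $0<\alpha\le1$. Balls are closed. A *plane* is an affine $k$-plane in $\mathbb R^n$. For a plane $T$, let $\pi_T$ be the nearest-point projection onto $T$, let $P_T$ be its linear part, and put
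$$T(t)=\{z:\operatorname{dist}(z,T)\le t\}.$$
A *$C^{1,\alpha}$ graph* is a rotated copy of the graph of a $C^{1,\alpha}$ map $\mathbb R^k\to\mathbb R^{n-k}$. A set is *$C^{1,\alpha}$ rectifiable* if countably many such graphs cover it up to an $\mathcal H^k$-null set.

As in [DI] and [M], Hausdorff measure $\mathcal H^k$ carries no normalising factor. The Hausdorff content is
$$\mathcal H^k_\infty(S)=\inf\Big\{\sum_{i}(\operatorname{diam}S_i)^k:\ S\subset\bigcup_{i=1}^\infty S_i\Big\}.$$
Directly from the definition, it is monotone and countably subadditive on all sets, it is at most $\mathcal H^k$, and it has the same null sets as $\mathcal H^k$.

### Known results

For a linear $k$-plane $V$, define the paraboloid
$$Q_\alpha(x,V,\lambda)=\{z:\ |P_{V^\perp}(z-x)|\le\lambda|P_V(z-x)|^{1+\alpha}\}.$$

**Theorem (Del Nin and Idu [DI, Theorem 1.1]).** *Let $E\subset\mathbb R^n$ be a Borel set with $\mathcal H^k(E)<\infty$. Suppose that for $\mathcal H^k$-a.e. $x\in E$ there are a linear $k$-plane $V_x$ and $\lambda>0$ such that*
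$$\limsup_{r\to0}\,r^{-k}\,\mathcal H^k\big(E\cap B(x,r)\setminus Q_\alpha(x,V_x,\lambda)\big)<\varepsilon_0(k):=2^k240^{-k-1}.\tag{1}$$
*Then $E$ is $C^{1,\alpha}$ rectifiable.*

Criteria of this kind go back to Anzellotti and Serapioni [AS]. Santilli [Sa, Theorem 5.4] treated the case in which the limit in (1) is zero, and its analogues of every order, building on the theory of approximately differentiable functions. Idu and Maiale [IM] recently proved a Carnot group version, assuming a zero limit and positive lower density.

The proofs I know first establish ordinary rectifiability and then upgrade it. The proof in [DI] begins with three theorems:

- the approximate tangent cone criterion [M, Corollary 15.16];
- the theorem that rectifiable sets have density one [M, Theorem 16.2];
- differentiation of measures [M, Corollary 2.14].

It uses the resulting density bounds to show that the planes vary Hölder continuously. A second geometric argument confines pieces of the set to paraboloids, and Whitney's theorem concludes. In [IM] the upgrade is made on first-order graph patches, using a Remez-type inequality and Whitney extension.

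### What is new

We give a shorter proof of a stronger statement. Throughout,
$$\varepsilon=18^{-k-1}.$$

**Theorem 1.** *Let $E\subset\mathbb R^n$ be any set. Suppose that for $\mathcal H^k$-a.e. $x\in E$ there are a plane $T_x\ni x$ and $\lambda>0$ such that, for all sufficiently small $r>0$,*
$$\mathcal H^k_\infty\big(E\cap B(x,r)\setminus T_x(\lambda r^{1+\alpha})\big)\le\varepsilon r^k.\tag{2}$$
*Then $E$ is $C^{1,\alpha}$ rectifiable.*

This contains the theorem of Del Nin and Idu. Indeed, with $T_x=x+V_x$ we have
$$B(x,r)\cap Q_\alpha(x,V_x,\lambda)\subset T_x(\lambda r^{1+\alpha}).$$
Since $\mathcal H^k_\infty\le\mathcal H^k$ and $\varepsilon_0(k)=\frac12\,120^{-k-1}<\varepsilon$, condition (1) implies (2).

The idea is to take, in a small piece of $E$, a *maximal* subset $G$ on which Whitney's conditions hold. Every other point violates these conditions with some point of $G$, and this puts it in a nearly empty ball centred on $G$. Disjoint balls centred on a graph satisfy a packing bound, so the points outside $G$ have small content. We then repeat the argument on what is left.

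None of the three theorems listed above is used, and the second geometric argument is not needed. Maximality replaces the lower density bound. The trivial inequality $\mathcal H^k_\infty(S)\le(\operatorname{diam}S)^k$ replaces the upper density bound. No question of measurability arises.

**Credit.** Lemma 2 below is a version for content of the observation in [DI, Lemmas 2.1 and 3.5] that two tilted slabs meet in a thin tube; we prove it in full. The packing step is modelled on Federer's argument for cones ([F, 3.3.6], [M, Lemma 15.14]). Variants of Hausdorff content were used to study paraboloid points of arbitrary sets, through $\beta$ numbers, by Hyde and Villa [HV]. De Lellis and Fleschler [DF] remove finiteness assumptions from first-order criteria by a different method.

## 2. Two classical tools and one lemma

The proof of Theorem 1 quotes only the following two results.

**Vitali's covering lemma** [M, Theorem 2.1]. *Every family of balls in $\mathbb R^n$ with positive, uniformly bounded radii has a countable disjoint subfamily $\{B(x_i,r_i)\}$ such that the balls $B(x_i,5r_i)$ cover the union of the family.*

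**Whitney's extension theorem** [St, VI.2.3, Theorem 4]. *Let $D\subset\mathbb R^k$ be bounded and let $f:D\to\mathbb R^{n-k}$. Suppose there are linear maps $L_u$ and a constant $C$ such that, for all $u,v\in D$,*
$$|f(v)-f(u)-L_u(v-u)|\le C|u-v|^{1+\alpha},\qquad \|L_u-L_v\|\le C|u-v|^\alpha.$$
*Then $f$ extends to a $C^{1,\alpha}$ map on $\mathbb R^k$.*

In [St] the set is closed and the data are bounded. Here the inequalities make $f$ and $L$ bounded and uniformly continuous, so they extend to $\overline D$ with the same inequalities.

The lemma says that two planes close to the same large set are close to each other.

**Lemma 2.** *For every $\delta>0$ there is $M=M(n,k,\delta)\ge1$ with the following property. If $T,U$ are planes, $r,t>0$, and some set $S\subset B(x,r)\cap T(t)\cap U(t)$ has $\mathcal H^k_\infty(S)\ge\delta r^k$, then*
$$\|P_T-P_U\|\le Mt/r\qquad\text{and}\qquad|\pi_T-\pi_U|\le Mt\ \text{ on }B(x,r).$$

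*Proof.* Write $P=P_T$ and $Q=P_U$, and fix an integer $N>(2\sqrt n)^k/\delta$. Suppose that some unit vector $e$ normal to $U$ has $|Pe|>2Nt/r$. In particular $2t<r/N$.

If $w$ is the difference of two points of $S$, then $|w-Pw|\le2t$ and $|w\cdot e|\le2t$. Hence $|w\cdot Pe|=|Pw\cdot e|\le4t$. So $S$ has width at most $2r/N$ in the direction of $Pe$, which is parallel to $T$, and in every direction normal to $T$. Thus $S$ lies in a box with $k-1$ sides of length $2r$ and all other sides of length $2r/N$. Cutting this box into $N^{k-1}$ cubes gives
$$\mathcal H^k_\infty(S)\le N^{k-1}\big(2\sqrt n\,r/N\big)^k<\delta r^k,$$
a contradiction.

Therefore $\|P(I-Q)\|\le2Nt/r$, and by symmetry $\|Q(I-P)\|\le2Nt/r$. Since $P-Q=P(I-Q)-\big(Q(I-P)\big)^*$, we get $\|P-Q\|\le4Nt/r$.

The affine map $\pi_T-\pi_U$ has linear part $P-Q$, and $|\pi_T-\pi_U|\le 2t$ at any point of $S$. So $|\pi_T-\pi_U|\le 2t+8Nt$ on $B(x,r)$. Take $M=10N$. ∎

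## 3. Proof of Theorem 1

For an integer $\lambda\ge1$, let $E_\lambda$ be the set of $x\in E$ for which some plane $T_x\ni x$ satisfies (2) for all $0<r\le1/\lambda$. These sets cover almost all of $E$, so it suffices to treat one of them. Fix $\lambda$, choose such a plane for each $x\in E_\lambda$, and write $P_x=P_{T_x}$.

Let $M$ be given by Lemma 2 with $\delta=\varepsilon$, and put $K=36M\lambda$. Call a nonempty set $F\subset E_\lambda$ *small* if its diameter $d$ satisfies $Kd^\alpha\le1/8$. This implies $6d\le1/\lambda$. Since $E_\lambda$ is a countable union of small sets, it suffices to treat one small set $F$.

Call $x,y\in F$ *compatible* if
$$\|P_x-P_y\|\le K|x-y|^\alpha\quad\text{and}\quad \max\{\operatorname{dist}(y,T_x),\operatorname{dist}(x,T_y)\}\le K|x-y|^{1+\alpha}.$$
By Zorn's lemma, $F$ has a maximal subset $G$ of pairwise compatible points. It is nonempty, since each point is compatible with itself.

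**Step 1. The set $G$ lies on a $C^{1,\alpha}$ graph $\Gamma$.**

Fix $a\in G$. Rotate so that $T_a$ is parallel to $\mathbb R^k\times\{0\}$, and write $z=(z',z'')\in\mathbb R^k\times\mathbb R^{n-k}$.

Let $x,y\in G$. Every $v\in T_x-x$ satisfies $|v''|=|P_xv-P_av|\le|v|/8$. So $T_x-x$ is the graph of a linear map $L_x$ with $\|L_x\|\le1/2$. The linear map $w\mapsto w''-L_xw'$ has norm at most $2$ and vanishes on $T_x-x$. Hence
$$|w''-L_xw'|\le2|w-P_xw|\qquad\text{for all }w\in\mathbb R^n.$$
Apply this first to $w=y-x$. Then apply it to $w=(u,L_yu)$ with $|u|=1$, for which $w=P_yw$ and $|w|\le2$. By compatibility,
$$|y''-x''-L_x(y'-x')|\le2K|x-y|^{1+\alpha},\qquad\|L_y-L_x\|\le4K|x-y|^\alpha.\tag{3}$$
As $F$ is small, the first inequality gives $|x''-y''|\le\frac12|x'-y'|+\frac14|x-y|$. Therefore
$$|x-y|\le2|x'-y'|\qquad\text{for all }x,y\in G.\tag{4}$$
By (3) and (4), the map $x'\mapsto x''$, for $x\in G$, is well defined and satisfies the hypotheses of Whitney's theorem. Let $\Gamma$ be the graph of its extension.

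**Step 2. If $x,y\in F$ are incompatible and $r=|x-y|$, then**
$$\mathcal H^k_\infty\big(F\cap B(x,5r)\big)\le3\varepsilon(6r)^k.\tag{5}$$

Put $t=\lambda(6r)^{1+\alpha}$ and $S=F\cap B(x,5r)\cap T_x(t)\cap T_y(t)$. Since $B(x,5r)\subset B(x,6r)\cap B(y,6r)$, applying (2) at $x$ and at $y$ with radius $6r$ gives
$$\mathcal H^k_\infty\big(F\cap B(x,5r)\big)\le\mathcal H^k_\infty(S)+2\varepsilon(6r)^k.$$
If (5) fails, then $\mathcal H^k_\infty(S)\ge\varepsilon(6r)^k$. Lemma 2, applied in $B(x,6r)$, then yields
$$\|P_x-P_y\|\le Kr^\alpha\qquad\text{and}\qquad|\pi_{T_x}-\pi_{T_y}|\le Kr^{1+\alpha}\ \text{ on }B(x,6r).$$
Evaluating the second inequality at $x\in T_x$ and at $y\in T_y$ shows that $x$ and $y$ are compatible, a contradiction.

**Step 3. We have $\mathcal H^k_\infty(F\setminus\Gamma)\le d^k/6$.**

By maximality, each $y\in F\setminus G$ is incompatible with some $x\in G$, and $y$ lies in the ball $B(x,|x-y|)$. Vitali's lemma selects disjoint balls $B(x_i,r_i)$ of this kind such that the balls $B(x_i,5r_i)$ cover $F\setminus G$.

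The centres lie in $G$, so (4) gives $|x_i'-x_j'|>(r_i+r_j)/2$ for $i\ne j$. Thus the balls $B(x_i',r_i/2)$ in $\mathbb R^k$ are disjoint. They all lie in $B(a',3d/2)$, and comparing volumes gives $\sum_i r_i^k\le(3d)^k$. By (5),
$$\mathcal H^k_\infty(F\setminus\Gamma)\le\sum_i3\varepsilon(6r_i)^k\le3\varepsilon\,18^kd^k=d^k/6.$$

**Step 4. Iteration.**

By Step 3 and the definition of content, $F\setminus\Gamma$ is a union of countably many nonempty sets $F_i$ with
$$\sum_i(\operatorname{diam}F_i)^k\le\tfrac12(\operatorname{diam}F)^k.$$
(If $d=0$, then $F=G\subset\Gamma$ and the family is empty.) Each $F_i$ is a subset of $F$, hence small. So we may apply the same argument to each $F_i$, and so on.

After $j$ rounds we have used countably many $C^{1,\alpha}$ graphs, and the part of $F$ they miss has content at most $2^{-j}d^k$. The part of $F$ missed by the graphs of all rounds therefore has content zero, and so is $\mathcal H^k$-null. ∎

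## 4. Planes that vary with the scale

The second criterion of Del Nin and Idu [DI, Theorem 1.3] is the following statement, with the smaller constant $(1-2^{-k})\varepsilon_0(k)$ in place of $\varepsilon$. Let $\Theta^k_*(E,x)$ and $\Theta^{*k}(E,x)$ be the lower and upper limits of $(2r)^{-k}\mathcal H^k(E\cap B(x,r))$ as $r\to0$.

**Theorem 3.** *Let $E\subset\mathbb R^n$ be a Borel set with $\mathcal H^k(E)<\infty$. Suppose that for $\mathcal H^k$-a.e. $x\in E$ we have $\theta:=\Theta^k_*(E,x)>0$, and there are $\lambda>0$ and planes $T_r$ for $r>0$, not necessarily through $x$, such that*
$$\limsup_{r\to0}\,r^{-k}\,\mathcal H^k\big(E\cap B(x,r)\setminus T_r(\lambda r^{1+\alpha})\big)<\varepsilon\theta.\tag{6}$$
*Then $E$ is $C^{1,\alpha}$ rectifiable.*

As in [DI], we show that the planes converge. To pass from measure to content we use the basic upper density estimates [M, Theorem 6.2]: *if $A$ is Borel and $\mathcal H^k(A)<\infty$, then $\Theta^{*k}(A,\cdot)\le1$ a.e. on $A$ and $\Theta^{*k}(A,\cdot)=0$ a.e. outside $A$.*

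*Proof.* The sets
$$A_j=\{z\in E:\ \mathcal H^k(E\cap B(z,s))\le(3s)^k\text{ for all }0<s<1/j\}$$
are relatively closed in $E$ and cover almost all of $E$. If $S\subset A_j$ and $\operatorname{diam}S<1/j$, then $\mathcal H^k(S)\le3^k(\operatorname{diam}S)^k$. Applying this to the pieces of any countable cover of $S$ by its own subsets gives
$$\mathcal H^k(S)\le3^k\mathcal H^k_\infty(S).\tag{7}$$

At almost every $x\in E$, condition (6) holds, $0<\theta\le1$, and $\Theta^{*k}(E\setminus A_j,x)=0$ for some $j$. Fix such $x$ and $j$. Let $r$ be sufficiently small, let $r/2\le s\le r$, and put
$$t=\lambda r^{1+\alpha},\qquad S=A_j\cap B(x,r/2)\cap T_r(t)\cap T_s(t).$$
We have $\mathcal H^k(A_j\cap B(x,r/2))\ge\frac34\theta r^k$. So (6), at the radii $r$ and $s$, gives
$$\mathcal H^k(S)\ge(\tfrac34-2\varepsilon)\theta r^k\ge\tfrac12\theta r^k.$$
By (7), Lemma 2 applies with $\delta=3^{-k}\theta/2$. Hence, with $C$ independent of $r$ and $s$,
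$$\|P_{T_r}-P_{T_s}\|\le Cr^\alpha,\qquad|\pi_{T_r}(x)-\pi_{T_s}(x)|\le Cr^{1+\alpha}.\tag{8}$$
Summing over the radii $r,r/2,r/4,\dots$ and enlarging $C$, we obtain (8) for all $0<s\le r$.

Thus, as $s\to0$, the maps $P_{T_s}$ converge to an orthogonal projection $P$ of rank $k$. Also $\pi_{T_s}(x)\to x$, because $S\neq\emptyset$ gives $\operatorname{dist}(x,T_r)\le r/2+\lambda r^{1+\alpha}$ for all small $r$.

Put $T=x+P(\mathbb R^n)$ and let $s\to0$ in (8). For $z\in B(x,r)$ we get
$$|\pi_{T_r}(z)-\pi_T(z)|\le|\pi_{T_r}(x)-x|+r\|P_{T_r}-P\|\le2Cr^{1+\alpha}.$$
Therefore
$$B(x,r)\cap T_r(\lambda r^{1+\alpha})\subset T\big((\lambda+2C)r^{1+\alpha}\big).$$
Since $\theta\le1$, condition (6) now gives (2) at $x$, with the plane $T$ and the constant $\lambda+2C$. Theorem 1 applies. ∎

## References

[AS] G. Anzellotti and R. Serapioni, *$C^k$-rectifiable sets*, J. Reine Angew. Math. 453 (1994), 1–20.

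[DF] C. De Lellis and I. Fleschler, *An elementary rectifiability lemma and some applications*, arXiv:2307.02866.

[DI] G. Del Nin and K. O. Idu, *Geometric criteria for $C^{1,\alpha}$ rectifiability*, arXiv:1909.10625.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[HV] M. Hyde and M. Villa, *Cone and paraboloid points of arbitrary subsets of Euclidean space*, arXiv:2103.01789.

[IM] K. O. Idu and F. P. Maiale, *$C^{m,\alpha}$-rectifiability in Carnot groups*, arXiv:2611.30960.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[Sa] M. Santilli, *Rectifiability and approximate differentiability of higher order for sets*, Indiana Univ. Math. J. 68 (2019); arXiv:1701.07286.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
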